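# Optimal-Time Construction of Burrows–Wheeler Transforms and Compressed Suffix Trees from Reference Indexes

Claude

*Autonomous unpublished manuscript*

## Abstract

A length-$n$ text over an alphabet of size $\sigma$ fits in $O(n/\log_\sigma n)$ machine words. So do its Burrows–Wheeler transform (BWT), compressed suffix array (CSA), and compressed suffix tree (CST). Kempa and Kociumaka build these structures in $O(n\min(1,\log\sigma/\sqrt{\log n}))$ time, which for small alphabets exceeds the input size by a factor of $\sqrt{\log n}$.

We show that this factor can be avoided for material that has been indexed before. Suppose that we have indexes of a constant number of reference texts, and that a new text has a Lempel–Ziv parse with $z$ phrases relative to them. We construct its BWT, CSA, and CST deterministically in $O(n/\log_\sigma n+z\log^2 n)$ time and compact space, without being given the parse. This is optimal whenever $z=O(n\log\sigma/\log^3 n)$, even for incompressible texts.

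Over constant alphabets, two BWTs stored with their texts can thus be merged in $O(n/\log n)$ time. A BWT can be rebuilt after $n/\log^3 n$ edits within the same bound. We also give a randomized $O(n/\log n)$-time test of whether a string is the BWT of a given text. We do not improve the worst-case bound for a text that comes without references.

## 1 Introduction

The FM-index [8], the compressed suffix array [10], and the compressed suffix tree [25] provide the functionality of suffix arrays and suffix trees in $O(n\log\sigma)$ bits. For a long time, the best algorithms constructing them took linear time [2, 12], although a packed text can be read in $O(n/\log_\sigma n)$ time.

Kempa and Kociumaka obtained the first sublinear constructions, initially for the BWT [15] and then for the CSA and CST [18]. Over constant alphabets, their algorithms take $O(n/\sqrt{\log n})$ time. They later proved that a faster construction of the BWT, or of a suffix array index with sufficiently fast queries, would also speed up Dictionary Matching [19, 20].

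These reductions concern a text about which nothing is known in advance. Many texts are instead unions or modifications of texts that already have indexes. Examples include a merged collection, a new version of a database, and a genome of a species with an indexed reference. Existing methods for exploiting such indexes spend at least linear time in the worst case, so it has been asymptotically faster to discard them and start over. This raises the following question:

> *Can an index be built in optimal $O(n/\log_\sigma n)$ time when the text consists mostly of fragments of previously indexed texts?*

**Our Results.** We show that it can. Let $T$ be a text of length $n$ over $[0..\sigma)$, where $2\le\sigma<n^{1/7}$ as in [18]. Let $R_1,\dots,R_k$ be $k=O(1)$ *reference* texts over the same alphabet, each of length $O(n)$.

The *novelty* $z$ of $T$ is the minimum size of a set $\Gamma\subseteq[1..n]$ such that every substring of $T$ occurs in a reference or has an occurrence in $T$ covering a position of $\Gamma$. This is a relative version of string attractors [21].

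The novelty is at most the size of any parse of $T$ into single symbols, copies from the references, and copies of earlier fragments of $T$. To see this, let $\Gamma$ consist of the last positions of the phrases and consider leftmost occurrences.

**Theorem 1.1 (Main result).** *Given the packed representations of $T$, the references, their BWTs, and the wavelet trees of these BWTs, we can deterministically compute the packed BWT of $T$ in*
$$O(n/\log_\sigma n+z\log^2 n)$$
*time and $O(n/\log_\sigma n)$ words of working space. The algorithm needs neither $z$ nor $\Gamma$.*

For $z=O(n\log\sigma/\log^3 n)$, this matches the time needed to write the output. It is then sublinear whenever $\log\sigma=o(\log n)$, whereas the bound of [18] is sublinear only for $\log\sigma=o(\sqrt{\log n})$. The result extends to full indexes.

**Theorem 1.2.** *In the setting of Theorem 1.1, suppose that each reference also has a CSA with query time $O(\log^\epsilon n)$ for a constant $\epsilon\in(0,1)$. Within the same time and space, we can build a structure of $O(n\log\sigma)$ bits that uses these CSAs to:*

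- *answer SA and ISA queries on $T$ in $O(\log^\epsilon n\log\log n)$ time;*
- *find the suffix array range of a packed length-$\ell$ pattern in $O(\ell/\log_\sigma n+\log^\epsilon n\log\log n)$ time.*

*If the same data is also given for the reversed references, the structure supports all suffix tree operations of [18, Table 1] in $O(\log^\epsilon n\log\log n)$ time.*

Since $\epsilon$ is arbitrary, these query times are as good as those of [18].

For constant $\sigma$, the wavelet trees required by Theorem 1.1 can be computed in $O(n/\log n)$ time by table lookups. The output can therefore serve as a reference in the next application. The theorem has the following special cases, with $z\le1$ and $z=O(n/\log^3 n)$, respectively.

**Corollary 1.3.** *Let $\sigma=O(1)$. Given the texts involved, each of the following takes $O(n/\log n)$ time:*

1. *(Merging.) Computing the BWT of the concatenation of two texts of total length $n$ from their BWTs, with a separator replacing the first sentinel.*
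2. *(Updating.) Recomputing the BWT of a length-$n$ text after $O(n/\log^3 n)$ symbol insertions, deletions, substitutions, and moves of arbitrarily long blocks.*

The same framework lets us verify a BWT in optimal time.

**Theorem 1.4.** *Let $\sigma=O(1)$. There is a randomized $O(n/\log n)$-time algorithm that receives a packed text $T$ and a packed string $B$, both of length $n$. It always accepts if $B$ is the BWT of $T$, and otherwise rejects with probability at least $1/2$.*

These results fall short of closing the gap left in [18]: we give no faster algorithm for an arbitrary text presented alone.

**Related Work.** BWT merging has been studied extensively [6, 11, 24, 26]. These algorithms take $\Omega(n)$ time on inputs of comparable lengths. Unlike ours, they do not need the texts. Storing the texts costs a constant factor in space, and the indexes of [18] already contain them.

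Relative FM-indexes [3, 4] and relative suffix trees [7] save space by expressing one BWT through another. Our query algorithm follows that idea, but we obtain the correspondence in sublinear time, before the new BWT is known. Masillo [22] accelerates BWT construction using a reference, but still processes every position.

Time $O(n/\log_\sigma n+z\operatorname{polylog}n)$ is known when $z$ is the LZ77 size of $T$ itself [14, 16], which gives no gain on incompressible texts. The dynamic suffix array of [17] handles an edit in polylogarithmic time, but it uses $\Omega(n)$ words and returns entries one at a time. Earlier checkers, such as [5], take linear time.

**Organization of the Paper.** Section 2 collects notation and known results, and Section 3 outlines the approach. Section 4 describes an auxiliary tool. Sections 5, 6, and 7 prove Theorems 1.1, 1.2, and 1.4, respectively.

## 2 Preliminaries

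A *text* is a string over $[0..\sigma)$ that ends with the sentinel $0$ and contains no other $0$. For a text $V$, we denote its suffix array and the inverse permutation by $\mathrm{SA}_V$ and $\mathrm{ISA}_V$. We set $\mathrm{BWT}_V[i]=V[\mathrm{SA}_V[i]-1]$, where $V[0]=0$.

The ranks of the suffixes of $V$ starting with a string $X$ form an interval $(\mathrm{lo}_V(X)..\mathrm{hi}_V(X)]$, called the *range* of $X$. We write $\overline X$ for the reversal of $X$. The *reversed text* $V^{\rm rev}$ is obtained by reversing everything except the sentinel.

We work in the word RAM with $\Theta(\log n)$-bit words, and all strings are packed. Throughout,
$$b=\lceil\log\sigma\rceil,\qquad \tau=\lfloor\tfrac17\log_\sigma n\rfloor\ge1 .$$
Then $\tau b=O(\log n)$ and $2^{3\tau b}\le n^{6/7}$. We can therefore spend polylogarithmic time on every string of length at most $3\tau$.

### 2.1 Rank, Selection, and Wavelet Trees

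Any $q$ bitvectors of total length $\ell$ can be augmented with constant-time rank and selection in $O(q+\ell/\log n)$ time, using shared lookup tables [18, Theorem 2.1].

The *wavelet tree* of a sequence of $\beta$-bit symbols has a node for each bit string $p$ with $|p|<\beta$. This node stores the $(|p|+1)$st bits of the symbols that start with $p$, in their original order.

For a sequence $W$ of strings, the *prefix rank* query $(X,j)$ counts the strings in $W[1..j]$ with prefix $X$. The *prefix selection* query $(X,r)$ returns the index of the $r$th such string in $W$.

**Fact 2.1.** *Let $W$ consist of $M\ge 2^{3\tau b}$ strings of length $3\tau$, where $M=O(n)$. The following can be built in $O(M\sqrt{\log n})$ time and $O(M)$ space:*

1. *the wavelet tree of $W$, with its entries viewed as $3\tau b$-bit symbols [1, 23];*
2. *for every $X$ with $|X|<3\tau$, the sequence of symbols that follow $X$ in the entries with prefix $X$ [18, Section 4.3];*
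3. *a structure for prefix selection in $O(\log^\epsilon n)$ time [18, Theorem 2.2].*

### 2.2 String Synchronizing Sets

A position $j\le|V|-3\tau+2$ of a string $V$ is *periodic* if $V[j..j+3\tau-1)$ has a period of at most $\tau/3$. The *window* at a position $s$ is $V[s..s+2\tau)$. A set $S\subseteq[1..|V|-2\tau+1]$ is *synchronizing* if it has two properties:

- **Consistency:** whether $s\in S$ depends only on the window at $s$.
- **Density:** for $j\le|V|-3\tau+2$, the set $S\cap[j..j+\tau)$ is empty exactly when $j$ is periodic.

**Fact 2.2** ([15, Theorems 4.3 and 8.11]). *For any string of length $\Theta(n)$, deterministic $O(n/\tau)$ time suffices to construct a synchronizing set of size $O(n/\tau)$ and to sort the suffixes starting in it.*

### 2.3 The Framework of Kempa and Kociumaka

We state the next two facts in the detailed form established by the proofs in [18]. Let $\Pi$ be the set of periodic positions of $T$, and let $\Pi'=\{j\in\Pi:j-1\notin\Pi\}$.

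**Fact 2.3** ([18, Sections 4.4, 5.1, and 5.3]). *The following can be computed in $O(n/\tau)$ time:*

1. *the ranges in $T$ of all strings shorter than $3\tau$;*
2. *the set $\Pi'$, which has size $O(n/\tau)$;*
3. *a structure that returns $\mathrm{ISA}_T[j]$ for $j\in\Pi$, using constant time plus $O(1)$ predecessor searches in sorted arrays of total length $O(n/\tau)$ with values in $[0..n]$.*

*Moreover, if $j-1,j\in\Pi$, then the fragments of length $3\tau-1$ starting at $j-1$ and $j$ have the same shortest period.*

Let $S_T$ be any synchronizing set of $T$ of size $O(n/\tau)$. Let $W$ list the reversals of the cyclic fragments $T[s-\tau..s+2\tau)$ for $s\in S_T$, ordered by the suffixes $T[s..n]$. For each nonperiodic $j\le n-3\tau+2$, take the string $T[j..s+2\tau)$, where $s$ is the smallest element of $S_T$ with $s\ge j$. Let $\mathcal D$ be the set of these strings.

**Fact 2.4** ([18, Theorem 1.1 and its proof]). *In $O(n/\tau)$ time, one can build a structure that reduces an SA, ISA, or pattern range query to $O(1)$ prefix rank and selection queries on $W$. Each of these asks about $\overline X$ for some $X\in\mathcal D$. The overhead is $O(\log\log n)$, plus $O(\ell/\log_\sigma n)$ for a length-$\ell$ pattern. Such structures for $T$ and $T^{\rm rev}$ together give the same reduction for every suffix tree operation.*

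## 3 Technical Overview

Outside periodic regions, the BWT splits into blocks indexed by short strings, each ending with the window of a synchronizing position. The blocks form a tree of depth at most $\tau$, which is the wavelet tree used in [15]. Each synchronizing position follows a path in this tree, and we call the string spelled by this path its *label*. Sending all labels down the tree is the step that costs an extra factor of $\sqrt{\log n}$.

We avoid this step using two observations.

*Observation 1: A reference BWT already contains its tree, for every choice of the synchronizing set.* We can thus choose one synchronizing set for all the texts, and describe the label sequence of $T$ by a script that copies, skips, and repeats reference labels. The script has $O(1)$ bits per synchronizing position. Restricting it to a child block requires only bits already stored for the references. Each of the $O(\log n)$ binary levels therefore costs $O(1/\log n)$ per synchronizing position.

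*Observation 2: Few labels have to be supplied from outside.* We sort the synchronizing positions of all texts together and group consecutive equal labels. Only groups without a reference position require the slow algorithm. A string that grows to the left can lose half of its occurrences only $O(\log n)$ times. Hence most positions have the same label as the majority of positions that share a long right context with them. This bounds the number of such groups in terms of $z$.

**Summary of New Techniques.** Propagating an interleaving through the BWT is the idea behind the merging algorithm of Holt and McMillan [11]. They process the whole interleaving once per symbol of context. We start from the exact order of a sparse set and visit each block once, and our scripts also allow deletion and repetition. The halving argument is related to the bound on irreducible LCP values [13]. Here we use it to compare a text with its references, none of which needs to be compressible.

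## 4 Auxiliary Tools

A *script* is a string over the instructions $\mathsf L_0,\dots,\mathsf L_k,\mathsf E$ that does not start with $\mathsf E$. It runs on $k+1$ input tapes and has one register.

- The *load* $\mathsf L_h$ moves the next unread symbol of tape $h$ into the register.
- The instruction $\mathsf E$ appends the content of the register to the output.

The *value* of an instruction is the content of the register just after its execution.

**Lemma 4.1.** *After $o(n/\log n)$-time preprocessing, the following holds for every script $P$ and tapes of $\beta$-bit symbols, where $\beta\in\{1,b\}$.*

1. *The output can be computed in $O(1+|P|\beta/\log n)$ time.*
2. *If $\beta=1$, the subsequences of instructions with values $0$ and $1$ can be computed within the same bound.*

*Proof.* Let $g=\lfloor\log n/(C\beta)\rfloor$, where $C$ is a sufficiently large constant depending on $k$. If $g=0$, then $\beta=\Omega(\log n)$, and we execute the instructions individually.

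Otherwise, the effect of at most $g$ instructions is determined by these instructions, the register, and the next $g$ symbols of each tape. This data has at most $\frac12\log n$ bits. For each possibility, we tabulate the output, the two subsequences, the final register, and the advance of each tape. One lookup then processes $g$ instructions. ∎

## 5 Constructing the BWT

We first define the labels (Section 5.1) and bound the number that cannot be copied (Section 5.2). We then handle the nonperiodic and periodic positions (Sections 5.3 and 5.4).

### 5.1 Items and Labels

**Definitions.** Let $U=R_1\cdots R_kT$, and put $U[j]=0$ for $j\le0$. Fact 2.2 gives a synchronizing set $S=\{s_1<\dots<s_m\}$ of $U$ with $m=O(n/\tau)$.

An *item* is a position $s\in S$ whose window has no $0$ before its last symbol. Such a window lies within one of the texts, to which we say that the item *belongs*.

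For an item $s$, let $d(s)$ be the smallest $d\ge1$ such that $s-d\in S$, $U[s-d]=0$, or $d=\tau$. The *label* of $s$ is $U[s-d(s)..s+2\tau)$. A string is *inner* if it has length at least $2\tau$ and is a proper suffix of some label.

Let $A$ list all items in the lexicographic order of their suffixes of $U$. Let $A_T$ and $A_h$, for $h\in[1..k]$, be the sublists belonging to $T$ and $R_h$. For any list $A'$ of items, $A'(X)$ denotes the sublist of items whose labels end with $X$.

The list $A$, all labels, and a table of the inner strings can be computed in $O(n/\tau)$ time.

**Lemma 5.1.** *Let $X$ be inner and let $\delta=|X|-2\tau$.*

1. *The string $X$ occurs at position $j$ of $U$ if and only if $j+\delta$ is an item whose label ends with $X$. Every such label is longer than $X$.*
2. *Replace each item of $A_T(X)$ by the symbol preceding $X$ in its label. The resulting string $B_T(X)$ is the fragment of $\mathrm{BWT}_T$ in the range of $X$. The analogous statement holds for $A_h(X)$, the resulting string $B_h(X)$, and $\mathrm{BWT}_{R_h}$.*

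*Proof.* We have $X=U[s'-\delta..s'+2\tau)$ for an item $s'$ with $\delta<d(s')$. Thus $\delta<\tau$, and $X$ has no $0$ before its last symbol. Among the windows contained in this occurrence, only the last starts in $S$.

By consistency, the same holds at any occurrence $j$ of $X$. Hence $j+\delta$ is an item with $d(j+\delta)>\delta$. The converse is immediate, which proves the first claim.

Each occurrence of $X$ lies within one text. Two suffixes of the same text differ no later than the sentinel of the shorter one, so extending them to suffixes of $U$ preserves their order. Removing a common prefix of length $\delta$ also preserves it. Finally, each text is preceded in $U$ by $0$, as the definition of the BWT requires. This proves the second claim. ∎

**Lemma 5.2.** *The items of $T$, viewed as positions of $T$, form a synchronizing set $S_T$ of $T$. All strings in the corresponding set $\mathcal D$ are inner.*

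*Proof.* The text $T$ is a suffix of $U$, so every element of $S$ within $T$ is an item, and both defining properties are inherited. Let $j\le n-3\tau+2$ be nonperiodic, and let $s$ be its successor in $S_T$. Density gives $s-j<\tau$. The interval $[j..s)$ contains neither a sentinel nor a synchronizing position, so $d(s)>s-j$. ∎

### 5.2 The Number of Novel Groups

A *group* is a maximal interval of $A$ in which all items have the same label. It is *novel* if all its items belong to $T$. Let $e$ be the number of novel groups.

**Proposition 5.3.** *We have*
$$e=O\Big(\frac{n}{\tau\sqrt{\log n}}+z\log^{3/2}n\Big).$$

*Proof.* For $i\le j$, let $G(i,j)=U[s_i..s_j+2\tau)$, and let $f(i,j)$ be the number of its occurrences in $U$. By consistency, every occurrence is a fragment $G(i',i'+j-i)$ with synchronizing positions at the same offsets. In particular, $1\le f(i,j)\le m$.

*Classes.* Fix $K\ge1$. For $i\le m-K$, define the *class* of $s_i$ as the set of starting positions of occurrences of $G(i,i+K)$. The classes partition $\{s_1,\dots,s_{m-K}\}$. The class of an item consists only of items and forms an interval of $A$.

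Call such a position $s_i$ *rare* if $i=1$ or
$$f(i-1,i+K)\le\tfrac12 f(i,i+K).$$
The class of $s_i$ has size $f(i,i+K)$. For $i\ge2$, exactly $f(i-1,i+K)$ of its members $s_{i'}$ satisfy $G(i'-1,i'+K)=G(i-1,i+K)$. Two disjoint subsets cannot both exceed half of the class, so all non-rare members share this longer string. That string determines their labels, because $d(s_i)\le s_i-s_{i-1}$.

*The choice of $K$.* For fixed $j$, the value $f(i,j)$ is nondecreasing in $i$ and lies in $[1..m]$. Hence at most $\log m$ indices $i$ satisfy $f(i-1,j)\le f(i,j)/2$, and there are at most $m\log m$ such pairs $(i,j)$ overall.

Set $K_0=\lceil\log^{3/2}n\rceil$. By averaging, some $K\in[1..K_0]$ has at most $1+m\log m/K_0$ rare positions. Fix this $K$.

*Counting.* Choose an item $s_i$ from every novel group. There are three cases.

1. **The item has no class.** This accounts for at most $K$ groups.

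2. **Its class has a rare member.** Along a class with $\rho\ge1$ rare members, the label changes at most $2\rho$ times. The class thus meets at most $3\rho$ groups. This case accounts for at most $3+3m\log m/K_0$ groups.

3. **Its class has no rare member.** The entire class then lies in the novel group. Consequently, $G(i-1,i+K)$ occurs in no reference, since such an occurrence would put a reference item in the class.

   Unless $s_i$ is the first element of $S$ within $T$, the string $G(i-1,i+K)$ is a substring of $T$. It therefore has an occurrence $G(i'-1,i'+K)$ covering a position of $\Gamma$. The position $s_{i'}$ lies in the class of $s_i$, so different groups give different indices $i'$.

   Such an occurrence covers a position $p$ of $U$ only if $s_{i'-1}\le p$ and $s_{i'+K}>p-2\tau$. Since $|S\cap(p-2\tau..p]|\le2\tau$, at most $K+2\tau+1$ indices qualify. This case accounts for at most $1+z(K+2\tau+1)$ groups.

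Summing the three bounds gives the claim, as $m=O(n/\tau)$ and $\tau=O(\log n)$. ∎

The classes and the parameter $K$ appear only in this analysis. The algorithm works directly with groups.

### 5.3 The Nonperiodic Positions

**Definitions.** Let $A_0$ list the first item of each novel group. For inner $X$, define $B_0(X)$ from $A_0(X)$ as in Lemma 5.1.

We build a script $P$ by scanning the groups in order. For each group, we write:

1. one $\mathsf L_h$ for each of its items belonging to $R_h$, or a single $\mathsf L_0$ if the group is novel;
2. then one $\mathsf E$ for each of its items belonging to $T$.

Clearly $|P|\le2m$. Let $P(X)$ be the script obtained by retaining only the groups whose labels end with $X$.

**Lemma 5.4.** *Let $X$ be inner, and run $P(X)$ on the tapes $B_0(X),\dots,B_k(X)$. The value of each instruction is the symbol preceding $X$ in the label of its group. In particular, the output is $B_T(X)$.*

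*Proof.* The instructions $\mathsf L_h$ in $P(X)$ correspond, in order, to the items of $A_h(X)$. This proves the claim for loads. Every group starts with a load, so each $\mathsf E$ inherits the value of a load from its own group. These instructions correspond, in order, to $A_T(X)$. ∎

**Proposition 5.5.** *The scripts $P(X)$ and the strings $B_T(X)$ for all inner $X$ can be computed in $O(n/\tau+e\sqrt{\log n})$ time and $O(n/\tau)$ space.*

*Proof.* We first make every $B_h(X)$ and its wavelet tree accessible, and then propagate the script.

*The reference tapes.* We add rank support to the given wavelet trees in $O(nb/\log n)=O(n/\tau)$ time. Backward search [8] gives the ranges of all inner strings in each reference.

By Lemma 5.1, $B_h(X)$ is a fragment of $\mathrm{BWT}_{R_h}$. Each bitvector in its wavelet tree is a fragment of the corresponding given bitvector. All endpoints are found with $O(\sigma)$ rank queries per string $X$, which is $O(\sigma^{3\tau})$ in total.

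*Tape $0$.* Let $W_0$ list the reversals of $U[s-\tau..s+2\tau)$ for $s\in A_0$. We append $2^{3\tau b}$ dummy entries and apply Fact 2.1. This takes $O((e+n^{6/7})\sqrt{\log n})$ time and, as $e\le m$, $O(n/\tau)$ space.

By Lemma 5.1, the genuine entries with prefix $\overline X$ correspond exactly to $A_0(X)$. Fact 2.1 therefore supplies $B_0(X)$ and the bitvectors of its wavelet tree. The dummy entries add only trailing symbols, which the scripts never load.

*Propagation.* Items with the same window are consecutive in $A$. Hence the scripts $P(X)$ with $|X|=2\tau$ are fragments of $P$. We process the inner strings by increasing length.

For a bit string $p$ with $|p|\le b$, let $P(X,p)$ consist of the instructions of $P(X)$ whose values in Lemma 5.4 start with $p$. It consists of whole groups, so it is a script.

If $|p|<b$, we run $P(X,p)$ on the bitvectors at node $p$ of the wavelet trees of $B_0(X),\dots,B_k(X)$. Each instruction then receives the next bit of its value. Lemma 4.1(2) thus splits $P(X,p)$ into $P(X,p0)$ and $P(X,p1)$. When $p$ is the full code of a symbol $c$, we have $P(X,p)=P(cX)$.

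Finally, Lemmas 4.1(1) and 5.4 yield $B_T(X)$.

*Complexity.* For fixed lengths $|X|$ and $|p|$, the scripts $P(X,p)$ are disjoint subsequences of $P$. There are at most $\tau b$ such levels to split and $O(\sigma^{3\tau})$ pairs $(X,p)$. All splits therefore take
$$O(\sigma^{3\tau}+m\tau b/\log n)=O(n/\tau)$$
time. Since $\sum_X|P(X)|\le2m\tau$, the same bound covers the computation of all $B_T(X)$. It also bounds the space used by these steps. ∎

### 5.4 The Periodic Positions

The remaining part of the BWT does not require the references.

**Proposition 5.6.** *In $O(n/\tau)$ time, we can fill in $\mathrm{BWT}_T[\mathrm{ISA}_T[j]]$ for all $j\in\Pi$ and all $j>n-3\tau+2$.*

*Proof.* For $j>n-3\tau+2$, the range of $T[j..n]$ consists of the single rank $\mathrm{ISA}_T[j]$. Fact 2.3 provides it directly.

Next, consider every string $X$ of length $3\tau-1$ whose shortest period $p$ is at most $\tau/3$. We fill its range with the symbol $X[p]$. These ranges are disjoint and contain exactly the ranks of periodic positions, so packed writing takes $O(n/\tau)$ time.

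If $X$ occurs at $j\in\Pi\setminus\Pi'$, then Fact 2.3 gives $T[j-1]=T[j-1+p]=X[p]$. Thus only the entries for $j\in\Pi'$ may need correction.

We compute their ranks by running the $O(n/\tau)$ queries of Fact 2.3(3) simultaneously. In each of $O(1)$ rounds, we radix sort the pending predecessor searches by array and key, and answer them by merging with the sorted arrays. A round takes $O(n/\tau)$ time. We then write $T[j-1]$ at each rank obtained. ∎

### 5.5 Summary

*Proof of Theorem 1.1.* We apply Propositions 5.5 and 5.6 and copy each $B_T(X)$ into the range of $X$. The copied strings have total length $O(m\tau)=O(n)$, so copying takes $O(n/\tau)$ time.

All written entries are correct by Lemma 5.1. By Lemma 5.2, every position not covered by Proposition 5.6 starts an occurrence of an inner string, so the whole BWT is written. By Proposition 5.3, the running time is
$$O(n/\tau+e\sqrt{\log n})=O(n/\log_\sigma n+z\log^2 n).\qquad∎$$

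## 6 Suffix Array and Suffix Tree Queries

We apply Fact 2.4 to the set $S_T$ from Lemma 5.2. The sequence $W$ is then indexed in the same way as $A_T$. For inner $X$, its entries with prefix $\overline X$ correspond exactly to $A_T(X)$. This follows from Lemma 5.1, since an occurrence wrapping around the end of $T$ would contain a $0$ before its last symbol. It remains to support prefix rank and selection for these strings.

### 6.1 The Data Structure

We store the following components:

1. The scripts $P(X)$, with rank and selection support for each instruction type and for the set of all loads.
2. The ranges of all inner strings in the references, and the prefix selection structure for $W_0$.
3. For each element of $A_0,\dots,A_k$, the number of instructions $\mathsf E$ preceding its load in $P$. A bitvector marking $S$ lets us access these numbers by position.
4. For each inner $X$, the answers to the prefix selection queries $(\overline X,r)$ in which $r$ is a multiple of $\Delta=\lceil\log^2 n\rceil$.

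We equip the last component with the predecessor structure of [9, Proposition 2]. On sorted input, it has linear size, linear deterministic construction time, and $O(\log\log n)$ query time.

### 6.2 Implementation of Queries

**Proposition 6.1.** *For inner $X$, prefix selection for $\overline X$ takes $O(\log^\epsilon n)$ time and uses only the first three components. Prefix rank takes $O(\log^\epsilon n\log\log n)$ time.*

*Proof.* To select the $r$th entry, we find the $r$th instruction $\mathsf E$ in $P(X)$ and the last load preceding it. Suppose that this load is the $q$th occurrence of $\mathsf L_h$ and lies $u$ instructions earlier. These values are found in constant time.

The load corresponds to the $q$th item of $A_h(X)$.

- If $h=0$, we find this item by prefix selection in $W_0$.
- If $h\ge1$, then by Lemma 5.1 it is position $\mathrm{SA}_{R_h}[\mathrm{lo}_{R_h}(X)+q]+|X|-2\tau$ of $R_h$.

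Let $a$ be the number stored for this item. The script $P(X)$ retains its entire group, so the selected instruction is the $(a+u)$th occurrence of $\mathsf E$ in $P$. We return $a+u$.

A prefix rank query $(\overline X,j)$ asks for the largest $r$ whose selection answer is at most $j$, or $0$ if there is none. A predecessor search in the fourth component leaves at most $\Delta$ candidates. Binary search resolves them with $O(\log\log n)$ selections. ∎

### 6.3 Construction Algorithm and Summary

*Proof of Theorem 1.2.* Proposition 5.5 provides the scripts, which have total length $O(n)$, as well as the ranges and the structure for $W_0$. Completing the first three components takes $O(n/\tau)$ additional time.

Since $\sum_X|A_T(X)|\le m\tau=O(n)$, the fourth component requires $O(n/\log^2 n)$ selections. These take $O(n/\log n)$ time. All components fit in $O(n/\tau)$ words. Fact 2.4 and Propositions 5.3 and 6.1 now give the claims for SA, ISA, and pattern queries.

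For suffix tree operations, we repeat the construction for $T^{\rm rev}$ and the reversed references. Mirroring $\Gamma\setminus\{n\}$ and adding position $n$ shows that the novelty of this instance is at most $z+1$. ∎

## 7 Checking a BWT

A claimed BWT assigns a path in the tree of inner strings to every item. We test all these paths together by sending one random bit along each.

*Proof of Theorem 1.4.* We use the definitions of Section 5.1 with $k=0$. For inner $X$, let $\widehat B(X)$ be the fragment of $B$ in the range of $X$.

*Deterministic tests.* We first compare $B$ with the entries given by Proposition 5.6. Next, for every inner $X$ and symbol $c$, we check that $c$ occurs exactly $|A_T(cX)|$ times in $\widehat B(X)$. The required counts follow from the frequencies of the labels. Both tests take $O(n/\log n)$ time, and we reject if either fails.

*The claimed paths.* Define $\widehat A(Y)=A_T(Y)$ for $|Y|=2\tau$. For inner $X$, let $\widehat A(cX)$ consist of the entries of $\widehat A(X)$ at the positions where $\widehat B(X)$ has the symbol $c$. The counting test ensures inductively that these lists are well defined and have the same lengths as the true lists. Every item thus reaches $\widehat A(Z)$ for exactly one label $Z$.

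If $B=\mathrm{BWT}_T$, every item reaches its own label by Lemma 5.1.

Conversely, suppose that every item reaches its own label. Then, for each inner $X$, the list $\widehat A(X)$ contains exactly the items whose labels end with $X$, in their original order. Therefore $\widehat A(X)=A_T(X)$ and $\widehat B(X)=B_T(X)$. Together with the first test and Lemma 5.2, this gives $B=\mathrm{BWT}_T$.

*The random test.* We draw an independent uniform bit for every item and distribute these bits according to the strings $\widehat B(X)$, without constructing the lists themselves. Table lookups process $\Theta(\log n)$ bits at a time. There are at most $\tau$ levels with at most $m$ bits each, so this takes $O(n/\log n)$ time.

For each label $Z$, we compare the parity of the bits arriving at $Z$ with the parity of the bits of $A_T(Z)$. One scan of the items computes the latter parities for all labels. We accept if all comparisons succeed.

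If $B=\mathrm{BWT}_T$, they always succeed. Otherwise, $\widehat A(Z)$ and $A_T(Z)$ are different sets for some label $Z$. Their symmetric difference is nonempty, so the two parities differ with probability $1/2$. ∎
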